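# SWAP-Free Compilation of General Circuits for Zonal Rydberg Atom Quantum Computers with Kagami

Claude

*Autonomous unpublished manuscript*

## Abstract

A zonal Rydberg atom computer holds some atoms in static traps and others in mobile traps, and it most easily entangles one atom of each kind. Existing compilers handle all other pairs with SWAP gates, ancillas, or trap changes. We propose Kagami, a compiler that provably needs none of the three for any circuit. Kagami decides globally, in linear time, whether each two-qubit gate should also exchange its outputs. It at most doubles the CZ count, whereas PachinQo's guarantee is a factor of four. The factor falls to 3/2 for circuits of full layers and to 1 for quantum volume circuits, on which every SWAP-inserting compiler for this machine pays a linear overhead. All results are proved; we report no experiments.

## 1 Introduction

Rydberg atom computers can move qubits during a computation, and the zonal architecture [2] confines entangling pulses to one region of the machine. PachinQo, by Ludmir, Huo, DiBrita and Patel [1], runs general circuits on this architecture without changing any atom's trap in mid-circuit. It divides the qubits between a static array (SLM) and a mobile array (AOD), and inserts a SWAP whenever a gate has both operands in one array. Its authors report 50% fewer SWAPs and a 45% higher estimated success probability (ESP) than a degree-based division.

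**The Challenge and the Opportunity.** No fixed division can separate all three pairs of a triangle, so qubits must change arrays. Compilers pay for this with SWAPs [1, 3], with ancillas [4], or with trap changes [5–11]. However, two qubits that meet for a gate already sit in opposite arrays. They can leave in each other's atoms for at most one more CZ, and often for none. Gates modified in this way are called *mirrored*, and routers for fixed chips use them to save some SWAPs [13–16].

*We show that on the SLM/AOD machine, mirrored gates can replace all routing, for every circuit.*

**Overview of Kagami.** Kagami assigns an array to each piece of a qubit's line between two consecutive gates. The constraints on these pieces always form paths and even cycles, so they can always be met. Kagami uses the remaining freedom to mirror few gates. It then packs the gates into movement rounds that respect the order of the AOD columns.

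**Contributions.**

- Every $n$-qubit circuit runs on $n$ atoms with no inserted SWAP and no mid-circuit trap change. We characterize all such schedules and the AOD sizes that admit one (Theorem 1).
- The CZ count grows by a factor of at most 2 in general, 3/2 for circuits of full layers, and 1 for circuits of generic two-qubit gates (Theorem 2). These factors are optimal among such schedules (Section 6.4).
- A circuit with $B$ two-qubit gates and depth $D$ needs $O(\sqrt{BD})$ movement rounds. This is also optimal among such schedules (Theorems 3 and 6).
- On large quantum volume circuits, every SWAP-inserting compiler for this machine needs at least 0.11 SWAPs per gate, while Kagami adds no CZ (Theorem 4).
- No architecture with asymptotically fewer interacting pairs has the same property (Theorem 5).

## 2 Brief Relevant Background

**Blocks and Mirrors.** A circuit consists of one-qubit gates and $B$ entangling two-qubit gates, which we call *blocks*. A block may be a single CZ or a merged run of gates on one pair. Any two-qubit unitary can be built from at most three CZs and one-qubit gates [18]. A block is *heavy* if it needs three CZs and *light* otherwise. Haar-random blocks are almost surely heavy. Let $N$ be the total number of CZs that the blocks need, which is the circuit's cost with unrestricted connectivity.

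The *mirror* of a block $U$ is $\mathrm{SWAP}\cdot U$, synthesized as one block.

**Lemma 1.** *Mirroring adds at most one CZ to a light block and none to a heavy block.*

*Proof.* Every mirror needs at most three CZs, which settles blocks that need two or three. A one-CZ block equals $\mathrm{CNOT}_{12}$ up to one-qubit gates. Since $\mathrm{SWAP}=\mathrm{CNOT}_{12}\mathrm{CNOT}_{21}\mathrm{CNOT}_{12}$, we have $\mathrm{SWAP}\cdot\mathrm{CNOT}_{12}=\mathrm{CNOT}_{12}\mathrm{CNOT}_{21}$. ∎

**The Machine.** We adopt the model of [1]. Static atoms occupy a grid in the compute zone, with $r$ rows and $s$ columns at pitch $P$. Mobile atoms occupy $m$ AOD columns of at most $h$ atoms each. These columns keep their left-to-right order and stay at least $\delta$ apart. The atoms of one column move vertically and independently, keeping their order.

An unused column can wait in a side cache or in the memory zone below. The unused atoms of an active column can be spread out of range of all other atoms. One-qubit gates are available everywhere. Any mobile atom can meet any static atom, so with $p$ mobile atoms the coupling graph is $K_{p,n-p}$.

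**Direct Schedules.** A *direct schedule* on a coupling graph places the qubits on atoms. It then executes each block, plain or mirrored, in one meeting of the two coupled atoms that hold its operands. It inserts nothing else. One-qubit gates follow their qubits, and the final permutation is undone by relabeling the measurement results.

## 3 Motivation for Kagami

Consider CZs on $(a,b)$, $(b,c)$ and $(c,a)$, with $b$ mobile and $a,c$ static. The first two gates run at once, but the third joins two static qubits. Inserting a SWAP raises the cost to six CZs. Mirroring the second gate instead leaves $c$ mobile, for a total of four CZs and no additional meeting.

It is not evident that this always works. A mirror moves both outputs of a block, so repairing one later gate may break another. That gate may need its own repair at a block that has already been decided. Routers that decide one mirror at a time therefore keep SWAPs as a fallback. Kagami follows each chain of repairs to its end, and we show that such a chain never contradicts itself.

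## 4 Design and Implementation

### 4.1 The Link Graph

Cut every qubit's line at each of its blocks. This gives $n+2B$ *segments*, of which $n$ are *initial*, meaning that no block precedes them. The *link graph* has the segments as its vertices. Each block contributes two edges: an *input link* between its two input segments, and an *output link* between its two output segments. We call the connected components *strands*.

**Lemma 2.** *Every strand is a path or an even cycle.*

*Proof.* A segment ends at no more than one block, so it meets at most one input link. Likewise, it meets at most one output link. Thus all degrees are at most two, and the two kinds of link alternate along a strand. A cycle therefore has even length. ∎

This is the parity argument behind the looping algorithm for Beneš networks [19], applied here to an arbitrary circuit.

### 4.2 Assigning Segments to Arrays

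Let $\nu$ be the number of strands that contain two initial segments. Clearly $\nu\le n/2$.

**Theorem 1.** *Up to renaming atoms within an array, direct schedules on the SLM/AOD machine correspond one-to-one to proper two-colorings of the link graph. A direct schedule with $p$ mobile atoms exists if and only if $\nu\le p\le n-\nu$. In particular, every circuit has one with $p=\lfloor n/2\rfloor$, and it can be found in $O(n+B)$ time.*

*Proof.* Given a direct schedule, color each segment by the array that holds it. The inputs of a block lie in opposite arrays, and its outputs occupy the same two atoms. So the coloring is proper.

Conversely, take a proper coloring and place each qubit in the array named by its initial segment. Process the blocks in order, with the following invariant: the atoms carry the circuit's current state, and each qubit is in the array named by its current segment.

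The inputs of the next block have different colors, so their atoms can meet. Its outputs also have different colors. Hence either both qubits keep their colors or both change them. In the first case, apply the plain block. In the second, apply its mirror and exchange the two qubits' labels. The invariant holds in both cases, and the two constructions are inverse to each other.

By Lemma 2, each strand has exactly two proper colorings, and strands can be colored independently. It remains to count the mobile initial segments.

An initial segment has no output link, so it is an end of its strand. A strand with two initial ends begins and finishes with an input link, and so has odd length. Exactly one of those ends is therefore mobile. The other $n-2\nu$ initial segments lie on distinct strands and can be colored freely. So $p$ takes exactly the values $\nu,\dots,n-\nu$. One traversal of the graph finds the coloring. ∎

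The compiled circuit has at most $B$ blocks, in the same layers as the input. No atom changes its trap between loading and readout.

### 4.3 Choosing Which Blocks to Mirror

Call a block *locked* if its two links lie on the same strand. To *flip* a strand is to exchange its two colors. A block is mirrored exactly when one of its qubits has different colors before and after it. So a flip toggles the blocks that have exactly one link on the flipped strand, and no others.

A locked block therefore has the same status in all direct schedules, while an unlocked block can have either status. Kagami sets the strands by the greedy rule for cuts [20].

> **Algorithm 1: Strand coloring**
> 1. Build the link graph and properly color each strand.
> 2. Form a multigraph $Q$ on the strands. Each unlocked light block gives an edge between the strands of its two links.
> 3. Visit each component of $Q$ in breadth-first order. Keep or flip the current strand, whichever mirrors fewer of the edges joining it to visited strands.
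> 4. Output the schedule of Theorem 1 for this coloring.

Let $B_L$ be the number of light blocks, and let $F$ be the number of them that are mirrored in every direct schedule. The *block graph* joins two blocks when they are consecutive on some qubit. A *full layer* is a set of blocks that touches each qubit exactly once.

**Theorem 2.** *Algorithm 1 runs in $O(n+B)$ time and uses at most*

$$N+\frac{B_L+F}{2}$$

*CZs. Moreover:*

*(a) It never uses more than $N+B_L\le 2N$ CZs. If all blocks are heavy, it uses at most $N$.*

*(b) If the block graph is bipartite, then $F=0$, so it uses at most $3N/2$ CZs. This includes every circuit of full layers.*

*(c) If some direct schedule mirrors only $F$ light blocks, so does Algorithm 1. In particular, it adds no CZ when the qubit interaction graph is bipartite.*

*Proof.* Each edge of $Q$ is decided when its later endpoint is visited. The two choices for that strand mirror complementary subsets of the edges being decided. So at most half of the edges of $Q$ are mirrored.

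The graph $Q$ has at most $B_L-F$ edges, and exactly $F$ locked light blocks are mirrored. Lemma 1 bounds the added CZs by $F+(B_L-F)/2$. Every step takes linear time. Part (a) follows from $F\le B_L\le N$.

For (b), let $\pi(g)\in\{0,1\}$ be a proper coloring of the block graph. Label the output link of $g$ by $\pi(g)$ and its input link by $1-\pi(g)$. Two links that share a segment are the output link of one block and the input link of a consecutive block, so their labels agree. The label is thus constant on each strand. The two links of a block have different labels, so no block is locked. For full layers, take $\pi$ to be the parity of the layer number.

For (c), let $\chi$ be a coloring that mirrors no edge of $Q$. Flipping a whole component of $Q$ preserves this property, so assume that $\chi$ agrees with the algorithm at each root. Each later strand has at least one edge to a visited strand. By induction, the choice made by $\chi$ mirrors none of these edges, and the other choice mirrors all of them. So the algorithm reproduces $\chi$. Finally, a bipartite interaction graph gives a schedule without mirrors. ∎

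Part (c) shows that Kagami adds no CZ on any circuit that PachinQo runs without SWAPs. The converse fails. On gates $(1,2),(3,4),(1,3)$, the greedy grouping of [1] makes both 1 and 3 mobile, although the interaction graph is a path.

### 4.4 Quantum Circuit Execution

A *round* is one arrangement of the AOD, followed by the pulses for a set of disjoint blocks. The atoms stay in place during the CZs of a block. The schedule above does not depend on where the static atoms sit, so Kagami assigns them to grid sites uniformly at random.

We assume $m\delta\le sP$, which says that the tightly packed AOD is no wider than the static grid. We treat $h$ and $P/\delta$ as constants.

**Theorem 3.** *A direct schedule with $B$ blocks in $D$ layers can be executed in $O(\sqrt{BD})$ rounds in expectation, and never more than $B$. The rounds can be listed in $O(n+B\log n)$ time.*

*Proof.* Divide each layer into at most $3h$ classes, according to the mobile atom's position within its column and the block's number of CZs. Consider a class of $k$ blocks. Block $g$ joins AOD column $i_g$ to SLM column $j_g$, and the $i_g$ are distinct. Sort the blocks by $i_g$, and put

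$$u_g=j_gP-i_g\delta .$$

*Forming rounds.* Any subsequence with nondecreasing $u$ fits in one round. Two of its blocks with $i<i'$ satisfy $(j'-j)P\ge(i'-i)\delta>0$. Their AOD columns can therefore stand beside their partners, with room for the intervening columns in the memory zone. The outer columns wait in the caches.

Label each block by the length of the longest strictly decreasing subsequence of $u$ that ends at it. Blocks with equal labels have nondecreasing $u$. So the class needs at most $\Lambda$ rounds, where $\Lambda\le k$ is the largest label. Patience sorting computes the labels in $O(k\log k)$ time.

*Counting rounds.* We adapt the first-moment bound for monotone subsequences [21]. Fix $\ell\le k$ blocks of the class. If their $u$ values decrease, the integers $v_g=\lfloor u_g/P\rfloor$ form a nonincreasing sequence in $[1-s,\,s-1]$. Put $\kappa=2+P/\delta$. Since $\ell\le m\le sP/\delta$, the number of such sequences is at most

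$$\binom{2s+\ell}{\ell}\le\left(\frac{e\kappa s}{\ell}\right)^{\ell}.$$

Each sequence prescribes the SLM columns of $\ell$ distinct static atoms. Its probability is therefore at most

$$\frac{r^\ell}{sr(sr-1)\cdots(sr-\ell+1)}\le\left(\frac es\right)^{\ell}.$$

Here we used $M!/(M-\ell)!\ge (M!)^{\ell/M}\ge(M/e)^\ell$ with $M=sr$. There are at most $(ek/\ell)^\ell$ choices of blocks, so

$$\Pr[\Lambda\ge\ell]\le\left(\frac{e^3\kappa k}{\ell^2}\right)^{\ell}.$$

This is at most $2^{-\ell}$ when $\ell\ge\sqrt{2e^3\kappa k}$. Hence $\mathbb E\Lambda\le\sqrt{2e^3\kappa k}+1$.

There are at most $3hD$ classes, with total size at most $B$. By Cauchy–Schwarz, the expected number of rounds is at most $(\sqrt{2e^3\kappa}+1)\sqrt{3hBD}$. ∎

### 4.5 Two Hardware Extensions

**A Second AOD.** In the machine of [1], static atoms are illuminated even in rounds that do not use them. Suppose that a second AOD replaces the SLM, with columns that stay at the grid positions and move only vertically. Let the compute zone be a horizontal strip with dark space above and below.

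In each round of Theorem 3, every column of either array has at most one active atom. Place that atom in the strip and the others above or below it. All blocks in a round use the same number of pulses. Thus *every pulse that reaches an atom performs one of its CZs*, and there are still no trap changes.

**A Native iSWAP.** The mirror of CZ is iSWAP up to one-qubit gates. Native iSWAP gates have been proposed for Rydberg atoms [22]. Treating each CZ as a block, Theorem 1 then runs *every* circuit with exactly its original number of two-qubit gates.

### 4.6 Design Trade-offs

Theorem 2 lets the algorithm choose $p$ within $[\nu,n-\nu]$. If the hardware prescribes a value in this range, Theorem 1 and the bounds of Theorem 2(a) still apply. For full layers, $p$ is always $n/2$, so the AOD must hold half of the atoms.

Our guarantees do not say that Kagami beats SWAP insertion on every individual circuit. A user can compile both ways and keep the better result. The constant in Theorem 3 is large, so that theorem concerns scaling and does not predict runtimes at present sizes.

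### 4.7 Putting it all Together

Kagami forms blocks, runs Algorithm 1, synthesizes each plain or mirrored block, and lists the rounds. Synthesis takes a constant number of arithmetic operations per block. For an input with $G$ gates, the total time is $O(n+G\log n)$. The bound given in [1] is $O(G[Q_{AOD}Q_{SLM}+nG])$, where $Q_{AOD}$ and $Q_{SLM}$ are the array sizes. Loading and readout are unchanged from [1].

## 5 Methodology

We evaluate Kagami by proving lower bounds for whole classes of compilers.

**Comparative Techniques.** A *conventional schedule* executes every CZ of the input between a static and a mobile atom, preserving the gate order on each qubit. Qubits change arrays only through inserted SWAPs, at three CZs each, or through trap changes. We write $S$ for the number of SWAPs and $T$ for the number of single-atom trap changes in mid-circuit. This class contains PachinQo and its DegreeSplit, OneCache and TrapChange variants.

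A *gate-site schedule* instead executes each block in a fixed pair of adjacent static traps, and uses the AOD to carry atoms between sites. This is the model of ZAC [7].

**Quantum Algorithms.** A *random layered circuit* has an even number $n$ of qubits and $D$ independent, uniformly random perfect matchings, so $B=nD/2$. With Haar-random blocks, it is a quantum volume circuit [17]. We also analyze the swap test. Both families appear among the benchmarks of [1].

**Evaluated Metrics.** We count CZs, trap changes and rounds. When we convert CZ counts to ESP, we use the CZ error of 0.48% from [1] and report only that factor of the ESP.

## 6 Evaluation and Analysis

### 6.1 Primary Results and Analysis

**On quantum volume circuits, Kagami adds no CZ, while every conventional schedule has linear overhead.** Let $H$ be the binary entropy function, and put $\eta=2/D+\log_2(2n)/n$.

**Theorem 4.** *For a random layered circuit and $0\le\varphi\le1/2$:*

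*(a) A conventional schedule with $2S+T\le2\varphi B$ exists with probability at most $2^{-B(1-2H(\varphi)-\eta)}$.*

*(b) A direct schedule with at most $\varphi B$ mirrored blocks exists with probability at most $2^{-B(1-H(\varphi)-\eta)}$.*

*Proof.* Fix a two-coloring of the qubits. A random perfect matching has only bichromatic pairs with probability at most

$$\theta=\frac{(n/2)!}{(n-1)!!}=\frac{2^{n/2}}{\binom{n}{n/2}}\le\sqrt{2n}\,2^{-n/2}.$$

Hence $2^n\theta^D\le2^{-B(1-\eta)}$. We also use the fact that an $M$-element set has at most $2^{MH(\varphi)}$ subsets of size at most $\varphi M$.

(a) Let $\chi_t(q)$ be the array holding qubit $q$ at the first CZ of its block in layer $t$. Every pair in layer $t$ is bichromatic under $\chi_t$. A SWAP changes the arrays of at most two qubits, and a trap change that of one. So at most $2\varphi B=\varphi nD$ pairs $(q,t)$ have $\chi_t(q)\ne\chi_{t+1}(q)$.

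There are at most $2^n2^{2BH(\varphi)}$ such sequences of colorings. Each fits the circuit with probability at most $\theta^D$, and a union bound finishes the proof.

(b) Number the blocks in each layer by their smaller qubit index. Fix an initial coloring and the set of mirrored positions, in at most $2^n2^{BH(\varphi)}$ ways. The coloring before layer $t$ is then determined by the earlier layers. So layer $t$ fits with conditional probability at most $\theta$. Again take a union bound. ∎

Since $H(0.11)<1/2$, conventional schedules without trap changes need more than $0.11B$ SWAPs with high probability as $n,D\to\infty$.

For $n=D=1000$, we have $\eta<0.013$ and $2H(0.107)<0.9817$. Except with probability below $2^{-2600}$, every such schedule needs more than 53,500 SWAPs, or 160,500 additional CZs. Kagami needs none. This size illustrates the gate count only, since its ESP is negligible under any compiler.

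**On the swap test, Kagami beats the best possible SWAP insertion.** We first record when a mirror is unavoidable.

**Lemma 3.** *Suppose blocks on $(x,y)$, $(y,z)$ and $(z,x)$ occur in this order, and no other block touches these qubits in between. Then every direct schedule mirrors the middle block.*

*Proof.* After the first block, $x$ and $y$ have different colors. Before the second, $y$ and $z$ have different colors, so $z$ has the color of $x$. The third block needs them to differ, so $z$ changes color at the second. ∎

The swap test on $2k+1$ qubits applies $k$ controlled-SWAP gates, with a common control $a$ and disjoint target pairs $(b,c)$. The standard eight-CZ decomposition of each gate has six light blocks, on

$$(b,c),\ (a,c),\ (b,c),\ (a,c),\ (a,b),\ (b,c).$$

**Proposition 1.** *On this circuit, Kagami adds at most $2k$ CZs. Every conventional schedule with $T=0$ adds at least $3k$.*

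*Proof.* Start with $a$ and each $b$ static, and each $c$ mobile. Mirroring the fourth block makes $a$ mobile and $c$ static. Mirroring the fifth makes $b$ mobile and returns $a$ to the SLM. All six blocks are then executable, and $a$ is ready for the next gate. By Lemma 3, both mirrors occur in every direct schedule. So Theorem 2(c) applies with $F=2k$.

In a conventional schedule, the third, fourth and fifth blocks form a triangle. A SWAP must therefore occur between the third block and the first CZ of the fifth. These $k$ intervals are disjoint. Indeed, each gate's third block follows its second, which follows the previous gate's fifth block through $a$. So $S\ge k$. ∎

Kagami thus improves the CZ factor of the ESP by at least $0.9952^{-k}$ over every such schedule. The gain exceeds 31% at 115 qubits and 36% at 129 qubits.

### 6.2 Architecture Comparison: Sparser Connectivity

**The SLM/AOD machine is asymptotically the sparsest that admits direct schedules for all circuits.** Its balanced coupling graph has $\lfloor n^2/4\rfloor$ edges.

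**Theorem 5.** *If every $n$-qubit circuit has a direct schedule on a finite coupling graph $(V,E)$, then $|E|\ge n(n-1)/4$.*

*Proof.* There are $\binom n2^B$ sequences of $B$ qubit pairs. A direct schedule may be taken to execute its blocks in the given order. Its initial placement, together with one edge and one mirror bit per block, determines the sequence of pairs. Thus $\binom n2^B\le|V|^n(2|E|)^B$. Take $B$-th roots and let $B\to\infty$. ∎

### 6.3 Compiler Comparison: Trap Changes

**Compilers that route by trap changes need linearly many of them.** For conventional schedules with $S=0$, Theorem 4(a) gives $T>0.22B$ with high probability as $n,D\to\infty$.

Gate-site schedules need more, as in the matching bound of [10]. Take a block on $(a,b)$ whose pair did not occur in the preceding full layer. Suppose neither atom has moved since its previous block. At the later of those two blocks, one site held $a$, $b$ and a third atom, which is impossible. So one of the two atoms was picked up and dropped.

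These moves are distinct for distinct blocks, and a given pair repeats with probability $1/(n-1)$. Hence

$$\mathbb E\,T\ \ge\ 2\left(B-\frac n2\right)\frac{n-2}{n-1}=(2-o(1))B .$$

Recent evaluations multiply fidelity factors for CZs, trap changes and illuminated idle atoms [7, 11]. On quantum volume circuits, Kagami with the second AOD of Section 4.5 makes the last two factors equal to one. Its CZ factor is that of a fully connected machine. No gate-site schedule attains this product.

This comparison omits decoherence and assumes the independently moving atoms of [1]. For one-CZ blocks, cheap trap changes can be preferable to mirrors.

### 6.4 Tightness of Kagami's Guarantees

**Direct schedules cannot improve the factors 2 and 3/2.** The mirror of CZ needs two CZs, because its operator Schmidt rank is four and that of a one-CZ block is two.

Repeat CZ blocks on $(a,b),(b,c),(c,a)$ cyclically. Lemma 3 forces every block except the first and last to be mirrored, for a total of $2N-2$ CZs. For random layered circuits of CZ blocks, Theorem 4(b) forces $(3/2-o(1))N$ CZs with high probability as $n,D\to\infty$.

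**Direct schedules cannot improve the order of the round count.** Let the interaction radius be $\rho<P/2$. At most $\lambda=h(\lfloor2\rho/\delta\rfloor+1)$ mobile atoms can be in range of one SLM column at a time.

**Theorem 6.** *Let $D\ge\log_2(2n)$. With probability at least $1-2^{-B}$, every direct schedule for a random layered circuit needs more than $D\sqrt{n/(32\lambda e^3)}=\Omega(\sqrt{BD})$ rounds, whatever the placement.*

*Proof.* We count the sequences of matchings that can be executed in at most $R$ rounds. Each array holds $n/2$ atoms. Record the initial qubits from left to right in each array, and mark the boundaries between SLM columns. There are at most $n!\,2^n\le(2n)^n\le4^B$ such records.

For a round with $k$ blocks, choose its mobile and static atoms in at most $\binom{n/2}{k}^2$ ways. The AOD columns cannot cross, and $\rho<P/2$. So the partners' SLM columns are nondecreasing along the chosen mobile atoms, which determines each partner's column. At most $\lambda^k$ pairings remain within those columns, and there are $2^k$ choices of mirrors. The round therefore has at most

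$$\left(\frac{\lambda e^2n^2}{2k^2}\right)^k$$

descriptions.

The round sizes $k_t$ can be chosen in at most $2^B$ ways. By convexity, $\prod_t k_t^{-2k_t}\le(R/B)^{2B}$. These data determine each qubit's sequence of partners, and hence the matchings. Since $B=nD/2$, at most $(16\lambda e^2R^2/D^2)^B$ sequences of matchings occur.

By Stirling's bounds, there are $((n-1)!!)^D\ge(n/e)^B$ equally likely sequences in all. The probability is therefore at most $(16\lambda e^3R^2/(nD^2))^B$. This equals $2^{-B}$ at the stated value of $R$. ∎

These bounds concern direct schedules. They do not rule out gains from ancillas or from resynthesis across blocks.

## 7 Related Work

**Rydberg Atom Quantum Architecture Design.** Bluvstein et al. [2] demonstrated the zonal architecture. The dual cache and the movement rules that we use come from PachinQo [1]. Atomique [3] considers several AODs. Constantinides et al. [23] give asymptotically optimal permutation routing with trap changes. Yuan and Zhang [24] characterize the depth overhead of a coupling graph by its routing number, up to constant factors. Theorem 1 gives a sparser graph than the complete one with no overhead at all in block depth.

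**Rydberg Atom Quantum Compiler Design.** PachinQo and Atomique combine a greedy cut with SWAP insertion. Q-Pilot [4] uses flying ancillas, at three CZs per gate in its generic router. Applying that gadget only to the uncut gates of a greedy cut would also give a factor of two. It would need spare atoms and extra meetings, and it would not give our factors 3/2 and 1.

Parallax [5] avoids SWAPs but falls back on trap changes. Enola [6], ZAC [7], PowerMove [8], routing-aware placement [9] and Duo [11] rely on trap changes, and Gentil et al. [10] minimize their number. Duo uses the paths and even cycles formed by two matchings for placement. It also uses the coordinate shift that appears in our proof of Theorem 3.

**Mirrored Gates.** Absorbing a SWAP into a neighboring gate is an established technique. It appears in the SU(4) mapper of Zulehner and Wille [13], the exact solver of Tan and Cong [14], MIRAGE [15] and MirrorSABRE [16]. These tools reduce the SWAP count on individual instances.

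The closest work on neutral atoms is that of Kazemi et al. [12]. They use CZ–SWAP and iSWAP gates in structured networks for dense interactions, such as the quantum Fourier transform. To our knowledge, no earlier work shows that mirrors alone route every circuit between two arrays, or gives the guarantees proved here.

## 8 Conclusion

We presented Kagami, which runs any circuit on a zonal Rydberg atom computer without inserted SWAPs, ancillas or mid-circuit trap changes. Its CZ factors of 2, 3/2 and 1 and its $O(\sqrt{BD})$ round count are optimal among direct schedules. The architecture it needs is asymptotically the sparsest possible. Measuring the end-to-end ESP of an implementation, including decoherence, remains future work.

## References

[1] J. Z. Ludmir, Y. Huo, N. S. DiBrita, T. Patel. Modeling and simulating Rydberg atom quantum computers for hardware-software co-design with PachinQo. SIGMETRICS 2025. arXiv:2412.07181.

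[2] D. Bluvstein et al. Logical quantum processor based on reconfigurable atom arrays. Nature 626, 58 (2024).

[3] H. Wang et al. Atomique: A quantum compiler for reconfigurable neutral atom arrays. ISCA 2024.

[4] H. Wang et al. Q-Pilot: Field programmable qubit array compilation with flying ancillas. DAC 2024.

[5] J. Ludmir, T. Patel. Parallax: A compiler for neutral atom quantum computers under hardware constraints. SC 2024.

[6] D. B. Tan, W.-H. Lin, J. Cong. Compilation for dynamically field-programmable qubit arrays with efficient and provably near-optimal scheduling. arXiv:2405.15095.

[7] W.-H. Lin, D. B. Tan, J. Cong. Reuse-aware compilation for zoned quantum architectures based on neutral atoms. HPCA 2025.

[8] J. Ruan et al. PowerMove: Optimizing compilation for neutral atom quantum computers with zoned architecture. ASPLOS 2025.

[9] Y. Stade, W.-H. Lin, J. Cong, R. Wille. Routing-aware placement for zoned neutral atom-based quantum computing. ICCAD 2025.

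[10] N. Gentil, R. S. Lous, A. Todri-Sanial. General circuit mapping algorithm for neutral atom quantum computers. arXiv:2606.20503.

[11] X. Zhao, Z. Zhang, J. Wang, D. E. Liu. Joint compilation of AOD and dynamic-SLM transport in neutral-atom arrays. arXiv:2612.41837.

[12] J. Kazemi, M. Fellner, R. J. Valencia-Tortora, M. Schuler, W. Lechner. Optimizing atom transport, gate-count and depth with Parity Twine. arXiv:2609.03583.

[13] A. Zulehner, R. Wille. Compiling SU(4) quantum circuits to IBM QX architectures. ASP-DAC 2019.

[14] B. Tan, J. Cong. Optimal qubit mapping with simultaneous gate absorption. ICCAD 2021.

[15] E. McKinney, M. Hatridge, A. K. Jones. MIRAGE: Quantum circuit decomposition and routing collaborative design using mirror gates. arXiv:2308.03874.

[16] H. Wang et al. Lifting connectivity bottlenecks in superconducting quantum processors via enriched native two-qubit gates. arXiv:2608.24084.

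[17] A. W. Cross et al. Validating quantum computers using randomized model circuits. Phys. Rev. A 100, 032328 (2019).

[18] F. Vatan, C. Williams. Optimal quantum circuits for general two-qubit gates. Phys. Rev. A 69, 032315 (2004).

[19] D. C. Opferman, N. T. Tsao-Wu. On a class of rearrangeable switching networks, Part I. Bell Syst. Tech. J. 50 (1971).

[20] S. Sahni, T. Gonzalez. P-complete approximation problems. J. ACM 23 (1976).

[21] J. M. Hammersley. A few seedlings of research. Proc. Sixth Berkeley Symposium (1972).

[22] N. Mostaan, P. Schmelcher, R. Mukherjee. Unified architecture for arbitrary two-qubit gates with neutral atoms. arXiv:2611.12779.

[23] N. Constantinides et al. Optimal routing protocols for reconfigurable atom arrays. arXiv:2411.05061.

[24] P. Yuan, S. Zhang. Full characterization of the depth overhead for quantum circuit compilation with arbitrary qubit connectivity constraint. Quantum 9, 1757 (2025).
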